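\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{thms}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hm}{\mathscr H}
\newcommand{\leb}{\mathscr L}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\hdim}{\dim_{\mathsf{H}}}
\DeclareMathOperator{\pdim}{\dim_{\mathsf{P}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}
\begin{document}
\title[Mapping spaces of critical dimension onto cubes]
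{Mapping analytic spaces of critical dimension\\ onto cubes by Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analytic metric space of Hausdorff dimension greater than $n$ admits a Lipschitz
mapping onto $[0,1]^n$, while a space of positive $n$-dimensional measure need not.
We find out how much more than positive measure is needed.

Let $h_q(r)=r^n(\log1/r)^{-q}$ and $n\geq2$. We prove that a doubling analytic space of
positive $h_q$-Hausdorff measure admits such a mapping if $q>n/2$, and that this fails
for $q<(n-1)/2$. For spaces of finite packing dimension the critical exponent is exactly
$q=n$. For arbitrary compact spaces no gauge of order $n$ is sufficient. Finally, there is
an Ahlfors $n$-regular set in $\R^{n+1}$ whose Lipschitz images in $\R^n$ are all null.

The main tool is a random walk on Lipschitz mappings that keeps the low Fourier
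coefficients of a blurred image measure fixed.
\end{abstract}

\maketitle

\section{Introduction}

Say that a metric space $X$ \emph{maps onto the $n$-cube} if there is a Lipschitz
surjection $f:X\to[0,1]^n$. Keleti, M\'ath\'e and Zindulka~\cite{KMZ} asked which compact
spaces have this property. The condition $\hm^n(X)>0$ is necessary. It is not sufficient,
by a planar example of Vitushkin, Ivanov and Melnikov~\cite{VIM}; see~\cite{AK} for
another example. On the other hand, it is proved in~\cite{KMZ}, with the help of the
ultrametric subsets of Mendel and Naor~\cite{MN}, that $\hdim X>n$ is sufficient for
analytic $X$.

This result has been developed in several directions. Mal\'y and Zindulka~\cite{MZ} proved
its counterpart for packing dimension and little Lipschitz mappings. Zindulka~\cite{Z}
reached the dimension $n$ with mappings that are H\"older of every order below one.
Balka and Keleti~\cite{BK} treated general compact targets. Recently
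G\'asp\'ar~\cite{G} solved the problem of Laczkovich: every set of positive measure in
$\R^n$ maps onto the $n$-cube.

We study Lipschitz mappings of spaces whose dimension is exactly $n$. Their size is
measured by Hausdorff measures $\hm^h$, in particular by those with the gauges
$$
  h_q(r)=r^n\Bigl(\log\frac1r\Bigr)^{-q},\qquad q\geq0.
$$
For subsets of a Euclidean space, $\hm^{h_q}(X)>0$ with $q>1$ is sufficient, by the
projection theorem~\cite[Chapter 9]{Mat} and~\cite{G}. An abstract space has no projections,
and the argument of~\cite{KMZ} gives away a power of $r$. Our main result is that in doubling
spaces a power of the logarithm is sufficient, and that a power of the logarithm is needed.

\begin{thms}
Let $n\geq2$. If $X$ is a doubling analytic metric space and $\hm^{h_q}(X)>0$ for some
$q>n/2$, then $X$ maps onto the $n$-cube. For every $q\in[0,(n-1)/2)$ there is a compact
doubling space with $\hm^{h_q}(X)>0$ that does not.
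\end{thms}

Thus the critical exponent is determined up to an additive $1/2$; we do not close this gap.
The result can also be stated in terms of moduli of continuity, and then it is sharp in the
following sense.

\begin{thms}
Let $n\geq2$ and $p>1/2$. Every doubling analytic metric space with $\hm^n(X)>0$ has a
mapping onto $[0,1]^n$ with modulus of continuity $O(r(\log1/r)^p)$. No $p<1/2$ has this
property for all $n\geq2$.
\end{thms}

Both statements are contained in Theorems~\ref{main} and~\ref{laakso}. For wider classes of
spaces we find the thresholds exactly (Theorems~\ref{pack} and~\ref{expander}).

\begin{thms}
Let $n\geq1$.
\begin{enum}
\item If $X$ is analytic, $\pdim X<\infty$ and $\hm^{h_q}(X)>0$ for some $q>n$, then $X$
maps onto the $n$-cube. This fails for every $q<n$.
\item For every gauge $h$ with $\log h(r)/\log r\to n$ as $r\to0$ there is a compact space
with $\hm^h(X)>0$ that does not map onto the $n$-cube.
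\end{enum}
\end{thms}

So for arbitrary spaces the hypothesis $\hdim X>n$ of~\cite{KMZ} cannot be relaxed to any
gauge of order $n$. One may also hope to trade the extra size for regularity of the
measure. This is impossible even in Euclidean spaces (Theorem~\ref{regular}).

\begin{thms}
For every $n\geq1$ there is a compact Ahlfors $n$-regular set in $\R^{n+1}$ that does not
map onto the $n$-cube.
\end{thms}

The main theorem does not go through ultrametric subsets. We add up random oscillations
at all scales $2^{-k}$, of relative size slightly less than $k^{-1/2}$. This square root is
familiar from Hilbert space embeddings of doubling spaces~\cite{A,GKL}. With independent
oscillations every scale makes the image measure a little more uneven, and a second moment
argument would cost one more logarithm. We prevent this by letting the oscillations move
only in directions that do not change the density of the image. The existence of such
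directions is a matter of counting equations, as in the discrepancy arguments of Beck and
Fiala~\cite{BF} and Lovett and Meka~\cite{LM}. The variance that is not yet spent is
kept as a Gaussian blur, much as in Eldan's stochastic localization~\cite{El}.

Section~\ref{sec:haus} collects known facts. The walk is defined in Section~\ref{sec:walk}
and applied in Section~\ref{sec:spread}. The mapping theorems are proved in
Section~\ref{sec:main} and the counterexamples are built in Section~\ref{sec:neg}.
Section~\ref{sec:rem} contains remarks and questions.

\medskip

A metric space is \emph{analytic} if it is a continuous image of a complete separable
metric space. It is \emph{doubling} if every ball is covered by a bounded number of balls
of half the radius. Balls $B(x,r)$ are closed. We write $\leb^n$ for Lebesgue measure,
$f_\#\mu$ for the image of a measure $\mu$, and $|A|$ for the cardinality of $A$.
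Logarithms are natural unless a base is shown. The letters $c,C$ denote positive constants
whose values may change, and $a\asymp b$ means $cb\leq a\leq Cb$. Mappings into $\R^n$ or
$[0,1]^n$ are extended from subsets coordinatewise, at the cost of a factor $\sqrt n$ in the
Lipschitz constant.

\section{Hausdorff measures}\label{sec:haus}

A \emph{gauge} is a continuous strictly increasing function $h$ on a right neighborhood of
zero with $h(0)=0$. If $X$ carries a nonzero measure with $\mu B(x,r)\leq Ch(r)$ for all $x$
and all small $r$, then $\hm^h(X)>0$. We use the converse in the following form, which comes
from Howroyd's theorem~\cite{H}; see also~\cite[Chapter 8]{Mat}.

\begin{lem}\label{frostman}
If $X$ is analytic and $\hm^{h_q}(X)>0$, then there is a Borel probability measure $\mu$
on $X$ with compact support such that
\begin{equation}\label{eq:frost}
  \mu B(x,r)\leq Ch_q(r)\qquad(x\in X,\ 0<r\leq\tfrac12).
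\end{equation}
\end{lem}

\begin{thm}[\cite{G}]\label{gaspar}
Every measurable set $A\subseteq\R^n$ with $\leb^n(A)>0$ maps onto the $n$-cube.
\end{thm}

We also need a standard partition of unity.

\begin{lem}\label{unity}
Let $X$ be compact and doubling, and let $Z$ be a maximal $\rho$-separated subset of $X$.
There are functions $\chi_z\geq0$, $z\in Z$, such that $\chi_z$ vanishes outside
$B(z,2\rho)$, $\sum_z\chi_z^2=1$, and the mapping $x\mapsto(\chi_z(x))_{z\in Z}\in\ell_2$
is $C/\rho$-Lipschitz. The set $Z$ splits into at most $C$ classes such that functions
from one class have disjoint supports. Here $C$ depends only on the doubling constant.
\end{lem}
\begin{proof}
The vector with coordinates $\max\{2-d(x,z)/\rho,0\}$ has at most $C$ nonzero coordinates
and norm at least $1$. Normalize it. The classes are obtained by coloring $Z$ greedily so
that points at distance at most $4\rho$ get different colors.
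\end{proof}

\section{A walk that preserves Fourier coefficients}\label{sec:walk}

In the next lemma, think of $c_j$ as the variance of a Gaussian coefficient that has not yet
been drawn. The lemma draws nearly all of the coefficients while keeping $D$ prescribed
expectations almost unchanged.

\begin{lem}\label{walk}
Let $\mu$ be a finite measure on $X$. Let $\psi_1,\dots,\psi_N$ be bounded measurable real
functions, no two of which are nonzero at the same point. Let $H_1,\dots,H_D$ be bounded
measurable complex functions and $\lambda_1,\dots,\lambda_D\in\R$. For $m\in\R^N$ and
$c\in[0,1]^N$ put
$$
  F_l(m,c)=\int H_l\exp\Bigl(\ii\lambda_l\sum_jm_j\psi_j
  -\frac{\lambda_l^2}2\sum_jc_j\psi_j^2\Bigr)\,d\mu.
$$
For every $\eta>0$ there is a random pair $(m,c)$ with finitely many values such that
\begin{enum}
\item at most $2D$ of the numbers $c_j$ are nonzero,
\item $|F_l(m,c)-F_l(0,\mathbf 1)|\leq\eta$ for all $l$, where $\mathbf 1=(1,\dots,1)$,
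\item $\E\exp(\sum_jt_jm_j)\leq\exp(\sum_jt_j^2)$ for every $t\in\R^N$ with at most two
nonzero coordinates.
\end{enum}
\end{lem}
\begin{proof}
Fix a small $s\in(0,1)$ and start from $(m,c)=(0,\mathbf 1)$. Suppose that more than $2D$
of the $c_j$ are nonzero. The conditions
\begin{equation}\label{eq:kernel}
  \sum_jp_j\frac{\partial F_l}{\partial m_j}(m,c)=0\qquad(l=1,\dots,D)
\end{equation}
are $2D$ real linear equations. So they have a solution $p\neq0$ that is supported on
$\{j:c_j>0\}$. Scale it so that $|p_j|\leq\min\{s,\sqrt{c_j}\}$ for all $j$, with equality
for some $j$ with $p_j\neq0$. Replace $c_j$ with $c_j-p_j^2$, and replace $m$ with
$m\pm p$, where the sign is a fresh fair coin.

Each step either makes one more $c_j$ zero or decreases $\sum c_j$ by at least $s^2$. Hence
the process stops after at most $N+N/s^2$ steps, and then (i) holds. For each $j$, the sum of
$p_j^2$ over all steps is at most $1$.

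At a point where $\psi_j\neq0$, a step multiplies the integrand of $F_l$ by
$$
  \exp(\pm\ii z+z^2/2)=1\pm\ii z+O(|z|^3),\qquad z=\lambda_lp_j\psi_j.
$$
The linear terms cancel by~\eqref{eq:kernel}, and the integrand is always bounded by $|H_l|$.
So the step changes $F_l$ by at most $Cs\sum_jp_j^2$, where $C$ depends on the data but not
on $s$. The total change is at most $CsN$, which gives (ii) if $s$ is small.

Finally, $\sum t_jm_j$ is a sum of increments $\pm\langle t,p\rangle$. If $t$ has at most two
nonzero coordinates, then $\langle t,p\rangle^2\leq2\sum_jt_j^2p_j^2$. So the squares of
the increments add up to at most $2\sum t_j^2$, and (iii) follows from
$\cosh z\leq e^{z^2/2}$ by successive conditioning.
\end{proof}

\section{Spreading a measure by a small Lipschitz mapping}\label{sec:spread}

Throughout this section $n\geq2$, $X$ is a compact doubling space with $\diam X\leq1$,
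and $\mu$ is a probability measure on $X$ that satisfies~\eqref{eq:frost} with $q>n/2$.
Define $\eps>0$ and $w_k$ by
$$
  q=n(\tfrac12+4\eps),\qquad w_k=k^{-1/2-3\eps}2^{-k}.
$$
Constants may depend on $n$, $q$, $X$ and $\mu$.

Let $\gamma_w$ be the centered Gaussian density on $\R^n$ with covariance $w^2I$.
For a Borel mapping $f:X\to\R^n$ let $\sigma(f,w)$ be the density of
$(f_\#\mu)*\gamma_w$, projected to the torus $\R^n/2\pi\Z^n$. Its Fourier coefficients are
$$
  \int\exp\bigl(\ii\,\xi\cdot f-\tfrac12w^2|\xi|^2\bigr)\,d\mu,\qquad\xi\in\Z^n.
$$
The following proposition removes most of the blur at a small cost.

\begin{prop}\label{block}
For every sufficiently large integer $K$ and every Borel $f:X\to\R^n$ there is
$g:X\to\R^n$ such that
$$
  \Lip g+\sup|g|\leq CK^{-\eps},\qquad
  \|\sigma(f+g,w_{2K})-\sigma(f,w_K)\|_1\leq CK^{-\eps}.
$$
\end{prop}

\begin{proof}
We change a current mapping $F$, initially $F=f$, in stages $k=K,\dots,2K-1$. Put
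$J=\lceil\log_2K\rceil$ and
\begin{equation}\label{eq:count}
  \Xi_k=\{\xi\in\Z^n:|\xi|\leq K^\eps/w_k\},\qquad\text{so that }|\Xi_k|\leq CK^q2^{kn}.
\end{equation}

During stage $k$ we also keep functions $u_1,\dots,u_n:X\to[0,w_k]$. At the start of the
stage all of them equal the constant $(w_k^2-w_{k+1}^2)^{1/2}$. We watch the numbers
\begin{equation}\label{eq:watch}
  \Phi_\xi=\int\exp\Bigl(\ii\,\xi\cdot F
  -\frac12\sum_{\nu=1}^n\xi_\nu^2(w_{k+1}^2+u_\nu^2)\Bigr)\,d\mu,\qquad\xi\in\Xi_k.
\end{equation}
Initially these are Fourier coefficients of $\sigma(F,w_k)$.

The stage consists of rounds $R=(k,\nu,j)$. For each coordinate $\nu$ in turn we perform the
rounds $j=0,\dots,J$. The \emph{scale} of the round is $\rho_R=2^{-k-j}$. Take the functions
$\chi_z$ of Lemma~\ref{unity} at this scale, and put $\psi_z=u_\nu\chi_z$, so that
$u_\nu^2=\sum\psi_z^2$. Apply Lemma~\ref{walk} to the classes of these functions, one
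after another. The integrals $F_l$ of the lemma are the numbers $\Phi_\xi$: we take
$\lambda=\xi_\nu$, and $H$ is the product of those factors of the integrand
in~\eqref{eq:watch} that do not come from the terms $\psi_z^2$ of the current class. After each
application, add $\sum m_z\psi_z$ to the $\nu$-th coordinate of $F$, and replace the terms
$\psi_z^2$ of the class in $u_\nu^2$ with $c_z\psi_z^2$. So at the end of the round
\begin{equation}\label{eq:newu}
  u_\nu=\Bigl(\sum_zc_z\psi_z^2\Bigr)^{1/2}.
\end{equation}
The tolerance $\eta$ is chosen so small that the total change of each $\Phi_\xi$ during the
stage is at most $K^{-2}/|\Xi_k|$.

Let $f+G$ be the final mapping. The mapping $G$ is random, with finitely many possible values.
For a round $R=(k,\nu,j)$ put $a_R=w_k/\rho_R$. Let $U_R$ be the set of points at distance
at most $2\rho_R$ from a point where $u_\nu\neq0$ at the start of the round.

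\begin{claim}\label{c1}
In round $R=(k,\nu,j)$ the mapping $(\psi_z)_z:X\to\ell_2$ is $Ca_R$-Lipschitz, and
$\mu(U_R)\leq C2^{-jn}$. At the end of each stage, $\mu\{u_\nu\neq0\}\leq CK^{-2}$.
\end{claim}
\begin{proof}
The Lipschitz constant of $(\psi_z)_z$ is at most $\Lip u_\nu+Cw_k/\rho_R$. The
function~\eqref{eq:newu} has Lipschitz constant no larger than that of $(\psi_z)_z$. Since the
scale is halved in each round, the first assertion follows by summing a geometric series.

By Lemma~\ref{walk}(i), the function~\eqref{eq:newu} vanishes outside $C|\Xi_k|$ balls of
radius $2\rho_R$. So for $j\geq1$ the set $U_R$ is covered by $C|\Xi_k|$ balls of radius
$6\rho_R$. By~\eqref{eq:frost} and~\eqref{eq:count},
$$
  \mu(U_R)\leq CK^q2^{kn}\cdot2^{-(k+j)n}K^{-q}=C2^{-jn}.
$$
For $j=0$ this is trivial. In the same way, after round $J$ we have
$\mu\{u_\nu\neq0\}\leq C2^{-Jn}\leq CK^{-2}$.
\end{proof}

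\begin{claim}\label{c2}
For every outcome, $\|\sigma(f+G,w_{2K})-\sigma(f,w_K)\|_1\leq C/K$.
\end{claim}
\begin{proof}
Consider stage $k$. Let $F_0$ and $F_1$ be the mappings at its start and at its end, and
write $\sigma_0=\sigma(F_0,w_k)$. Let $\sigma_1$ be the density on the torus obtained by
averaging, with respect to $\mu$, the Gaussians with mean $F_1(x)$ and diagonal covariance
$(w_{k+1}^2+u_\nu(x)^2)_\nu$, where the $u_\nu$ have their final values. By Claim~\ref{c1},
$$
  \|\sigma_1-\sigma(F_1,w_{k+1})\|_1\leq CK^{-2}.
$$

Fix a Schwartz function $\Theta$ on $\R^n$ whose Fourier transform equals $1$ near the
origin and vanishes outside the unit ball. Put $\Theta_s=s^{-n}\Theta(\cdot/s)$ with
$s=K^{-\eps}w_k$. All moments of $\Theta$ of positive order vanish. So Taylor's formula gives
$\|\gamma_w-\gamma_w*\Theta_s\|_1\leq C_A(s/w)^A$ for every integer $A$. Both $\sigma_0$ and
$\sigma_1$ are convolutions of a probability measure with $\gamma_{w_{k+1}}$, and
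$w_{k+1}\asymp w_k$. Taking $A\geq2/\eps$ we get
$$
  \|\sigma_i-\sigma_i*\Theta_s\|_1\leq CK^{-2}\qquad(i=0,1).
$$
The function $(\sigma_0-\sigma_1)*\Theta_s$ is a trigonometric polynomial with frequencies in
$\Xi_k$. Its coefficients are at most $CK^{-2}/|\Xi_k|$, by the choice of $\eta$. Therefore
$\|\sigma(F_0,w_k)-\sigma(F_1,w_{k+1})\|_1\leq CK^{-2}$. Now sum over the $K$ stages.
\end{proof}

\begin{claim}\label{c3}
For some outcome there is a Borel set $A\subseteq X$ with $\mu(X\setminus A)\leq2K^{-\eps}$
such that each coordinate $G^\nu$ satisfies
$$
  |G^\nu(x)|\leq K^{-\eps},\qquad
  |G^\nu(x)-G^\nu(y)|\leq8K^{-\eps}d(x,y)+4\cdot2^{-4K}\qquad(x,y\in A).
$$
\end{claim}
\begin{proof}
Put $V=\sum_Ra_R^2\mathbf 1_{U_R}$. We have $a_R\leq K^{-1/2-3\eps}2^j$. Since $n\geq2$,
Claim~\ref{c1} gives, for every outcome,
\begin{equation}\label{eq:V}
  \int V\,d\mu\leq CK\cdot K^{-1-6\eps}\sum_{j=0}^J4^j2^{-jn}\leq CK^{-6\eps}\log K.
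\end{equation}
Hence $\mu\{V>K^{-4\eps}\}\leq K^{-\eps}$ if $K$ is large.

For $0\leq l\leq4K$ let $G_l$ be the sum of the contributions to $G$ from the rounds with
$\rho_R\geq2^{-l}$. Let $Z_l$ be a maximal $2^{-l}$-separated subset of $X$. Fix $x\in X$.
Call a \emph{test at $x$} any coordinate of one of the vectors
$$
  2^l\bigl(G(x)-G_l(x)\bigr),\qquad 2^l\bigl(G_l(x)-G_l(y)\bigr),
  \quad\text{where }y\in Z_l\cap B(x,2^{1-l}).
$$
Since $X$ is doubling, there are at most $CK$ tests at $x$.

Let $S$ be a test at $x$. Each application of Lemma~\ref{walk} contributes to $S$ a term
$\sum t_zm_z$ with at most two nonzero $t_z$. We estimate the sum of $t_z^2$ over a whole
round $R$. For a test of the first kind only rounds with $\rho_R<2^{-l}$ contribute, and
$$
  \sum_zt_z^2\leq4^l\sum_z\psi_z(x)^2\leq4^lw_k^2\mathbf 1_{U_R}(x)
  \leq a_R^2\mathbf 1_{U_R}(x).
$$
For a test of the second kind only rounds with $\rho_R\geq2^{-l}$ contribute. Then
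$d(x,y)\leq2\rho_R$, so all $\psi_z$ vanish at both $x$ and $y$ unless $x\in U_R$. By
Claim~\ref{c1},
$$
  \sum_zt_z^2\leq4^l\sum_z(\psi_z(x)-\psi_z(y))^2\leq Ca_R^2\mathbf 1_{U_R}(x).
$$
The $t_z$ are known before the round starts. So Lemma~\ref{walk}(iii) and successive
conditioning give $\E\exp(\theta S-C\theta^2V(x))\leq1$ for all real $\theta$. With
$\theta=\pm cK^{3\eps}$ we obtain
$$
  \Pr\bigl(|S|>K^{-\eps}\text{ and }V(x)\leq K^{-4\eps}\bigr)\leq2\exp(-cK^{2\eps}).
$$
Let $A$ be the set of points at which all tests have absolute value at most $K^{-\eps}$. By
Fubini's theorem, for some outcome
$$
  \mu(X\setminus A)\leq K^{-\eps}+CK\exp(-cK^{2\eps})\leq2K^{-\eps}.
$$

Since $G_0=0$, we have $|G^\nu|\leq K^{-\eps}$ on $A$. Let $x,x'\in A$, and let $l\leq4K$ be
the largest integer with $d(x,x')\leq2^{-l}$. Choose $y\in Z_l\cap B(x,2^{-l})$; then
$y\in B(x',2^{1-l})$. Two tests at $x$ and two tests at $x'$ give
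$|G^\nu(x)-G^\nu(x')|\leq4K^{-\eps}2^{-l}$. Finally, $2^{-l}\leq2d(x,x')+2^{-4K}$.
\end{proof}

Take the outcome of Claim~\ref{c3} and define
$$
  g^\nu(x)=\inf_{y\in A}\bigl(G^\nu(y)+8K^{-\eps}d(x,y)\bigr).
$$
Then $\Lip g+\sup|g|\leq CK^{-\eps}$, and $|g-G|\leq C2^{-4K}$ on $A$. A shift by a vector $v$
changes $\gamma_w$ by at most $C|v|/w$ in $L^1$. Hence
$$
  \|\sigma(f+g,w_{2K})-\sigma(f+G,w_{2K})\|_1\leq2\mu(X\setminus A)+C2^{-4K}/w_{2K}
  \leq CK^{-\eps}.
$$
Together with Claim~\ref{c2} this proves the proposition.
\end{proof}

\section{Mapping an analytic space onto a cube}\label{sec:main}

\begin{thm}\label{ac}
Let $n\geq2$. Let $\mu$ be a probability measure on a compact doubling space $X$ that
satisfies~\eqref{eq:frost} with $q>n/2$. Then there is a Lipschitz mapping $f:X\to\R^n$
such that $f_\#\mu$ is absolutely continuous.
\end{thm}
\begin{proof}
We may assume that $\diam X\leq1$. Choose a large $m_0$ and put $f_{m_0}=0$. Given $f_m$, let
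$g_m$ be the mapping from Proposition~\ref{block} for $K=2^m$, and put $f_{m+1}=f_m+g_m$.
Since $\sum2^{-m\eps}<\infty$, the mappings $f_m$ converge uniformly to a Lipschitz mapping
$f$, and the densities $\sigma(f_m,w_{2^m})$ converge in $L^1$. As measures, these densities
converge weakly to the projection of $f_\#\mu$ to the torus. So this projection is absolutely
continuous, and therefore so is $f_\#\mu$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq2$, $p,q\geq0$ and $q+np>n/2$. If $X$ is a doubling analytic space with
$\hm^{h_q}(X)>0$, then there is a surjection $f:X\to[0,1]^n$ with modulus of continuity
$O(r(\log1/r)^p)$. If $p=0$, then $f$ is Lipschitz.
\end{thm}
\begin{proof}
Let $\mu$ be the measure from Lemma~\ref{frostman}, and let $S$ be its support. Suppose
first that $p=0$. Theorem~\ref{ac} maps $S$ by a Lipschitz mapping onto a compact set of
positive measure in $\R^n$. Compose it with the mapping from Theorem~\ref{gaspar}, and
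extend the result over $X$.

If $p>0$, choose a concave increasing function $\omega$ that equals $r(\log1/r)^p$ near zero.
In the metric $\omega\circ d$ the compact set $S$ is still doubling. Moreover,
$h_q(r)\asymp h_{q+np}(\omega(r))$ for small $r$, so $\mu$ satisfies~\eqref{eq:frost} in this
metric with $q+np$ in place of $q$. Apply the previous argument to $(X,\omega\circ d)$.
\end{proof}

If only the packing dimension is assumed finite, the ultrametric method of~\cite{KMZ}
turns out to give the right exponent. We combine it with the random partitions
of~\cite{CKR,FRT}. Subsets of positive measure that are nearly ultrametric also appear
in~\cite{Z}.

\begin{thm}\label{pack}
Let $n\geq1$ and $q>n$. If $X$ is analytic, $\pdim X<\infty$ and $\hm^{h_q}(X)>0$, then $X$
maps onto the $n$-cube.
\end{thm}
\begin{proof}
Let $\mu$ be as in Lemma~\ref{frostman}. We may assume that $X$ is its support. Put
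$\tau_k(x)=-\log\mu B(x,2^{-k})$. The upper local dimension of $\mu$ is almost everywhere at most
$\pdim X$, by the density inequality for packing measures~\cite{Ed}; see
also~\cite[Section 2]{MZ}. So $\tau_k(x)=O(k)$ for almost every $x$.

For $k\geq2$ let $\eps_k=k^{-q/n}$ and $t_k=\eps_k2^{-k}$. Choose a radius $R$ uniformly in
$[2^{-k},2^{1-k}]$ and an independent sequence of independent centers with law $\mu$. Assign
each point to the first center within distance $R$. Almost surely this is a partition of $X$
into cells of diameter at most $2^{2-k}$.

Call $x$ \emph{$k$-padded} if the first center in $B(x,R+t_k)$ lies in $B(x,R-t_k)$. In
that case $B(x,t_k)$ lies in one cell. The probability that $x$ is not $k$-padded is at most
$$
  2^k\int_{2^{-k}}^{2^{1-k}}\log\frac{\mu B(x,R+t_k)}{\mu B(x,R-t_k)}\,dR
  \leq2\eps_k\bigl(\tau_{k+1}(x)-\tau_{k-2}(x)\bigr).
$$
The sequence $\eps_k$ is decreasing and summable. So summation by parts shows that these
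bounds have a finite sum for almost every $x$. By the Borel--Cantelli lemma and Fubini's
theorem we can fix the partitions, a large $k_0$, and a compact set $S$ with $\mu(S)>0$, so
that $S$ lies in one cell of the $k_0$-th partition and all its points are $k$-padded for all
$k>k_0$.

Order $S$ lexicographically by the indices of the centers at the levels $k>k_0$. Put
$g(x)=\mu\{z\in S:z\leq x\}$. Suppose that $x$ and $y$ are first separated at level $k$. Then
$d(x,y)>t_k$, and all points between them lie in one cell of level $k-1$. Hence
$$
  |g(x)-g(y)|\leq Ch_q(2^{3-k})\leq Ct_k^n\leq Cd(x,y)^n.
$$
For each $k$, the partitions up to level $k$ cut $S$ into finitely many order intervals, and
their measures tend to zero uniformly as $k\to\infty$. So the compact set $g(S)$ is dense in
$[0,\mu(S)]$ and thus equals this interval. Compose $g$ with a $\frac1n$-H\"older Peano
curve~\cite{Mi} from this interval onto $[0,1]^n$, and extend the resulting Lipschitz mapping
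over $X$.
\end{proof}

\section{Large metric spaces that do not map onto a cube}\label{sec:neg}

\subsection*{Doubling spaces}
The first example is a variant of Laakso's space~\cite{L}. At most scales a Lipschitz mapping
squeezes a ball of this space into a thin neighborhood of a segment. Estimates of this kind
underlie the lower bounds for Euclidean distortion in~\cite{GKL}.

\begin{thm}\label{laakso}
Let $n\geq2$, $p,q\geq0$ and $q+np<(n-1)/2$. There is a compact doubling space $X$ with
$\hm^{h_q}(X)>0$ such that $\leb^n(f(X))=0$ for every $f:X\to\R^n$ with modulus of continuity
$O(r(\log1/r)^p)$.
\end{thm}
\begin{proof}
Choose $b_k\in\{3^{n-1},3^n\}$ so that $b_1\cdots b_K\asymp3^{(n-1)K}K^q$. Put
$$
  \Omega=\prod_{k\geq1}\{1,\dots,b_k\},\qquad D_k=\{j3^{-k}:0<j<3^k,\ 3\nmid j\}.
$$
Map $(t,\omega)\in[0,1]\times\Omega$ to the vector whose coordinates are $t$ and the numbers
$$
  \dist(t,D_k)\,\mathbf 1_{\{\omega_k=i\}}\qquad(k\geq1,\ 1\leq i\leq b_k).
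$$
Let $X$ be the image, with the supremum metric. We regard functions on $X$ as functions of
$(t,\omega)$, and write $\mu$ both for the uniform product measure and for its image. For
fixed $\omega$ the parametrization by $t$ is isometric. If $t\in D_k$, then the point does not
depend on $\omega_k$.

A \emph{$K$-cell} is the product of a triadic interval of length $3^{-K}$ and a cylinder that
fixes $\omega_1,\dots,\omega_K$. It has diameter at most $3^{-K}$ and measure
$\asymp3^{-Kn}K^{-q}$. Let $r=3^{-K}$. If $(t',\omega')\in B((t,\omega),r)$, then
$|t'-t|\leq r$, and $\omega'_k=\omega_k$ unless $\dist(t,D_k)\leq r$. The last inequality
holds for at most one $k<K$, because the sets $D_k$ with $k<K$ are disjoint and their union is
$3r$-separated. So the ball meets a bounded number of $K$-cells. It follows that $X$ is
doubling and that $\mu$ satisfies~\eqref{eq:frost}. In particular $\hm^{h_q}(X)>0$.

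Let $g:X\to\R^n$ be $L$-Lipschitz. Fix a $K$-cell $Q$, and let $\|\cdot\|$ be the norm of
$L^2$ of the normalized measure on $Q$. For $k\geq K$ let $P_k$ be piecewise linear
interpolation in $t$ at the multiples of $3^{-k}$. Let $E_k$ be averaging over all
$\omega_j$ with $j>k$. We claim that
\begin{equation}\label{eq:carleson}
  \sum_{k\geq K}9^k\|g-E_kP_kg\|^2\leq CL^2.
\end{equation}
The derivatives $\partial_tP_kg$ form a martingale bounded by $L$. So the numbers
$d_k=\|\partial_tP_{k+1}g-\partial_tP_kg\|$ satisfy $\sum d_k^2\leq L^2$. We also have
$\|P_{k+1}g-P_kg\|\leq3^{-k}d_k$, and hence
$$
  \|g-P_kg\|\leq e_k:=\sum_{j\geq k}3^{-j}d_j.
$$
For $j>K$ let $v_j$ be $g$ minus its average over $\omega_j$. This operation is an orthogonal
projection that commutes with every $P_k$. The function $v_j$ vanishes for $t\in D_j$. So
$P_jv_j=0$ on the middle third of each triadic interval of length $3^{1-j}$. Since
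$P_{j-1}v_j$ is affine on such an interval,
$$
  \|P_{j-1}v_j\|\leq C\|P_{j-1}v_j-P_jv_j\|\leq Ce_{j-1}.
$$
Thus $\|v_j\|\leq Ce_{j-1}$. Averaging over the coordinates one at a time gives
$\|g-E_kg\|\leq\sum_{j>k}\|v_j\|$. Therefore
$$
  \|g-E_kP_kg\|\leq\|g-E_kg\|+\|g-P_kg\|\leq C\sum_{j\geq k}(j-k+1)3^{-j}d_j,
$$
and~\eqref{eq:carleson} follows from Young's convolution inequality.

Now let $f$ be as in the theorem. Put $s=q+np$ and $\delta=3^{-s-1}$, and let
$$
  A_K=\max\{\leb^n(f(Q))/\mu(Q):Q\text{ is a $K$-cell}\}.
$$
The modulus of continuity gives $A_K\leq CK^s$. It also gives
$|f(x)-f(y)|\leq CK^p(d(x,y)+3^{-3K})$. So, by infimal convolution, $f$ is within
$CL3^{-3K}$ of an $L$-Lipschitz mapping $g$, where $L=CK^p$.

Fix a $K$-cell $Q$. By~\eqref{eq:carleson} there is $k\in[K,2K]$ with
$\|g-E_kP_kg\|\leq CL3^{-k}K^{-1/2}$. By Chebyshev's inequality,
\begin{equation}\label{eq:needle}
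  |g-E_kP_kg|\leq CL3^{-k}(\delta K)^{-1/2}
\end{equation}
outside a subset of $Q$ of measure at most $\delta\mu(Q)$. Call a $3K$-cell in $Q$
\emph{good} if~\eqref{eq:needle} holds at one of its points. The other $3K$-cells have total
measure at most $\delta\mu(Q)$.

On a $k$-cell $Q'\subseteq Q$ the function $E_kP_kg$ is an affine function of $t$ alone. Its
range is a segment of length at most $L3^{-k}$. The mapping $f$ sends all good cells in $Q'$
into the $CL3^{-k}K^{-1/2}$-neighborhood of this segment. The volume of the neighborhood is at
most
$$
  CL^n3^{-kn}K^{-(n-1)/2}\leq CK^{s-(n-1)/2}\mu(Q').
$$
We conclude that $A_K\leq CK^{s-(n-1)/2}+\delta A_{3K}$. Since $\delta^mA_{3^mK}\to0$ as
$m\to\infty$, iteration gives $A_K\leq CK^{s-(n-1)/2}$. So $\leb^n(f(X))\leq A_K\to0$.
\end{proof}

\subsection*{General spaces}
The second example is an expander fractal in the sense of~\cite{MN}. We use the following
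standard fact~\cite{HLW}. There is $c_0>0$ such that for every large even $N$ there is a
$3$-regular graph on $N$ vertices in which every set $A$ of at most $N/2$ vertices has at least
$c_0|A|$ neighbors outside $A$. The diameter of such a graph is at most $C\log N$. Also, a
real function that is $1$-Lipschitz in the path metric differs from its median by more than an
integer $j\geq0$ on at most $N(1+c_0)^{-j}$ vertices.

\begin{thm}\label{expander}
Let $n\geq1$, and let $h$ be a gauge with $\log h(r)/\log r\to n$ as $r\to0$. There is a
compact space $X$ with $\hm^h(X)>0$ such that $\leb^n(f(X))=0$ for every Lipschitz
$f:X\to\R^n$. If $h=h_q$ with $q<n$, then $X$ can be chosen with $\pdim X<\infty$.
\end{thm}
\begin{proof}
Write $\varphi(r)=r^n/h(r)$. Fix a small $R_1$ such that $r^{n+1}\leq h(r)\leq1$ for
$r\leq R_1$. Given $R_i$, we will choose an even $N_i\geq R_i^{-4(n+1)}$. Then we define
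$R_{i+1}$ and $\ell_i$ by
$$
  h(R_{i+1})=h(R_i)/N_i,\qquad \ell_i=4R_i/\log N_i.
$$
Let $(V_i,d_i)$ be a graph as above with $N_i$ vertices, with its path metric. Then
$\ell_i\diam V_i\leq C_0R_i$ for an absolute constant $C_0$. We have
$$
  R_{i+1}\leq N_i^{-1/(n+1)}\leq R_iN_i^{-3/(4n+4)}.
$$
So if $R_1$ is small enough, then all $N_i$ are large and $C_0R_{i+1}\leq\ell_i\leq R_i$.

Put $X=\prod V_i$ and $d(x,y)=\ell_id_i(x_i,y_i)$, where $i$ is the first index with
$x_i\neq y_i$. This is a compact metric space. Let $\mu$ be the uniform product measure,
normalized to total mass $h(R_1)$. A cylinder of length $i-1$ has measure $h(R_i)$ and
diameter at most $C_0R_i$.

Let $\ell_i\leq r<\ell_{i-1}$. Then $B(x,r)$ lies in a cylinder of length $i-1$, so
$\mu B(x,r)\leq h(r)$ if $r\geq R_i$. If $r<R_i$, the ball meets at most
$3^{1+r/\ell_i}\leq N_i^{1/2}$ cylinders of length $i$. In that case
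$$
  \mu B(x,r)\leq N_i^{-1/2}\leq\ell_i^{n+1}\leq h(r).
$$
Thus $\hm^h(X)>0$.

Let $f:X\to\R^n$ be $1$-Lipschitz, and let $j\geq1$ be an integer. In a cylinder of length
$i-1$, choose a point from each of its $N_i$ subcylinders. These points form a copy of
$(V_i,\ell_id_i)$. So $f$ maps all but $nN_i(1+c_0)^{-j}$ of the subcylinders into a cube of
side $2(j+1)\ell_i$. Each remaining subcylinder has an image of measure at most $CR_{i+1}^n$.
Summing over all cylinders of length $i-1$ we get
\begin{equation}\label{eq:exp}
  \leb^n(f(X))\leq C\Bigl(\frac j{\log N_i}\Bigr)^n\varphi(R_i)+C(1+c_0)^{-j}\varphi(R_{i+1}).
\end{equation}

If $N_i\to\infty$ while $R_i$ is fixed, then $\log(1/R_{i+1})\asymp\log N_i$, and so
$\log\varphi(R_{i+1})=o(\log N_i)$. Take $j=\lceil\kappa\log N_i\rceil$ with $\kappa>0$ small,
and then take $N_i$ large. This makes the right-hand side of~\eqref{eq:exp} smaller than
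$1/i$, which proves the first assertion.

If $h=h_q$ with $q<n$, choose instead $N_i\asymp R_i^{-4(n+1)}$. With $k=\log(1/R_i)$ we then
have $\log N_i\asymp\log(1/R_{i+1})\asymp k$. For $j=\lceil C'\log k\rceil$ with $C'$ large,
the right-hand side of~\eqref{eq:exp} is at most $Ck^{q-n}(\log k)^n+o(1)$, which tends to
zero. For $C_0R_{i+1}\leq r<C_0R_i$ the space is covered by at most
$1/h(R_{i+1})\leq Cr^{-C}$ sets of diameter at most $r$. So its upper box dimension, and hence
its packing dimension, is finite.
\end{proof}

\subsection*{Regular sets}
A compact set is \emph{Ahlfors $n$-regular} if it supports a measure with
$\mu B(x,r)\asymp r^n$ for all its points $x$ and all $0<r\leq1$. The next proof uses the
passage from Lipschitz mappings with large image to regular mappings of tangent sets, which is
a theme of David and Semmes~\cite{DS}. The way in which high multiplicity is forced resembles
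the combs of Chung and Seymour~\cite{CS}.

\begin{thm}\label{regular}
For every $n\geq1$ there is a compact Ahlfors $n$-regular set $E\subseteq\R^{n+1}$ such that
$\leb^n(f(E))=0$ for every Lipschitz $f:E\to\R^n$.
\end{thm}
\begin{proof}
We first build an auxiliary set $T$ from horizontal $n$-dimensional cubes. Let $M$ be a large
integer, and let $\FF_0$ consist of the cubes $[0,1]^n\times\{i/M\}$, $1\leq i\leq M$. Put
$s_0=1$. Given $\FF_0,\dots,\FF_{j-1}$, choose a finite $2^{-j}$-dense subset $Z_j$ of the union
of their cubes, and let $2\sigma_j$ be the least distance between its points. Let $\FF_j$
consist of the horizontal cubes of side $s_j$ centered at $z+s_je_{n+1}$, $z\in Z_j$. We take
$s_j\leq s_{j-1}/4$ so small that
\begin{enum}
\item the cubes of $\FF_j$ are at distance at least $\sigma_j\geq s_j$ from one another, and
at least $s_j$ from all earlier cubes,
\item $|Z_j|s_j^n\leq2^{-j}\sigma_j^n$.
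\end{enum}
Let $T$ be the closure of the union of all the cubes, and let $\nu$ be the sum of the
$n$-dimensional Lebesgue measures on them. Then $T\subseteq B(0,R)$, where $R\geq1$ depends
only on $n$.

The measure $\nu$ is Ahlfors $n$-regular on $T$. Indeed, consider a ball of radius $r$. By
(ii), the families $\FF_j$ with $j\geq1$ and $\sigma_j\leq2r$ have total measure at most
$(2r)^n$. Of each other family $\FF_j$ with $j\geq1$, the ball meets at most one cube. Those of
these cubes that have side at most $2r$ contribute a geometric series. By (i) there is at most
one larger cube among them. Since $\FF_0$ is finite, the upper bound follows. For the lower
bound, note that each cube of $\FF_j$ lies within $Cs_j$ of an earlier cube. So each point of
$T$ is within $Cr$ of a cube of side at least $r$.

Next we show that \emph{no Lipschitz mapping $g:T\to\R^n$ satisfies $g_\#\nu\leq C\leb^n$.}
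Suppose that $g$ does. Then the image of each cube has positive measure. So $g$ has an
invertible derivative at some interior point of the cube, and by a degree argument the image
contains an open ball. Suppose that $g(Q_1)$ contains an open ball $B_1$. There are arbitrarily
small cubes arbitrarily close to each point of $Q_1$. Hence some new cube $Q_2$ is mapped into
$B_1$, and $g(Q_2)$ contains an open ball $B_2\subseteq B_1$. Continuing, we find $m$ disjoint
cubes whose images all contain one ball $B_m$. Then
$g_\#\nu(B_m)\geq m(\Lip g)^{-n}\leb^n(B_m)$, which is impossible for large $m$.

Now choose $\delta_j\to0$ with $\delta_j<1/(2M)$, and let $F_j$ be a maximal
$\delta_j$-separated subset of $T$. Then $|F_j|\asymp\delta_j^{-n}$. Moreover,
$|F_j|\geq c_nM\delta_j^{-n}$, where $c_n$ depends only on $n$. So if $M$ is large, then
$|F_j|^{-1/n}\leq\delta_j/(8R)$. Put $\lambda_0=1$, $\lambda_j=\lambda_{j-1}|F_j|^{-1/n}$ and
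$$
  E=\Bigl\{\sum_{j\geq1}\lambda_{j-1}x_j:x_j\in F_j\Bigr\}.
$$
Let $\mu$ be the image of the uniform product measure. A \emph{$j$-piece} of $E$ is obtained by
fixing $x_1,\dots,x_j$. It has measure $\lambda_j^n$, and it lies within
$2R\lambda_j\leq\lambda_{j-1}\delta_j/4$ of its base point $\sum_{i\leq j}\lambda_{i-1}x_i$.
Distinct $j$-pieces are therefore at least $\lambda_j$ apart. Let
$\lambda_j\leq r\leq\lambda_{j-1}$. A ball of radius $r$ centered in $E$ meets boundedly many
$(j-1)$-pieces. Since $T$ is regular and $\lambda_j\asymp\lambda_{j-1}\delta_j$, it meets at
most $C(r/\lambda_j)^n$ of the $j$-pieces, and the concentric ball of radius $Cr$ contains at
least $c(r/\lambda_j)^n$ of them. Hence $\mu$ is Ahlfors $n$-regular.

Suppose that $f:\R^{n+1}\to\R^n$ is Lipschitz and $\leb^n(f(E))>0$. For Borel sets
$A\subseteq E$ we have $\leb^n(f(A))\leq C\mu(A)$. So the restriction of $\leb^n$ to $f(E)$ is
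at most $Cf_\#\mu$, and $f_\#\mu$ has a nonzero absolutely continuous part. Thus there is a Borel
set $S\subseteq E$ with $\mu(S)>0$ and $f_\#(\mu|_S)\leq C\leb^n$. By martingale convergence
there are $j$-pieces $E_j$, with base points $a_j$, such that $\mu(E_j\cap S)/\mu(E_j)\to1$.
Put
$$
  g_j(x)=\bigl(f(a_j+\lambda_jx)-f(a_j)\bigr)/\lambda_j.
$$
Let $\mu_j$ be the image of $\lambda_j^{-n}\mu|_{E_j\cap S}$ under
$x\mapsto(x-a_j)/\lambda_j$. Then $(g_j)_\#\mu_j\leq C\leb^n$. Along a subsequence, $g_j$
converges locally uniformly to a Lipschitz mapping $g$, and $\mu_j$ converges weakly to a
measure $\nu'$. This $\nu'$ is also the limit of the uniform probability measures on
$F_{j+1}$. The balls of radius $\delta_{j+1}$ centered in $F_{j+1}$ cover $T$, and each has
$\nu$-measure at most $C/|F_{j+1}|$. Hence $\nu\leq C\nu'$. It follows that
$g_\#\nu\leq C\leb^n$, a contradiction.
\end{proof}

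\section{Remarks}\label{sec:rem}

\subsection*{The remaining gap}
The mapping of Theorem~\ref{main} oscillates by about $k^{-1/2}2^{-k}$ at the scale $2^{-k}$
in all $n$ coordinates. The proof of Theorem~\ref{laakso} imposes this restriction in only
$n-1$ directions, because the height function $t$ is available at no cost. This accounts for the
difference between the two exponents.

\begin{question}
Does every doubling analytic space with $\hm^{h_q}(X)>0$ for some $q>(n-1)/2$ map onto the
$n$-cube?
\end{question}

\subsection*{The role of the dimension}
The hypothesis $n\geq2$ is essential in~\eqref{eq:V}. A part of the space that is still
undecided after $j$ rounds has measure at most $C2^{-jn}$, and it has to oscillate $2^j$ times
faster. For $n=1$ the mean square of this cost grows exponentially in $j$.

\subsection*{Lipschitz versus little Lipschitz}
Each cylinder of the space in Theorem~\ref{expander} contains $N_i$ points that are
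$\ell_i$-separated, for all large $i$. So every nonempty open subset has upper box dimension
greater than $n+1$, and by Baire's theorem $\pdim X>n$. By the main theorem of~\cite{MZ}, this
space has a little Lipschitz mapping onto $[0,1]^n$, although all of its Lipschitz images in
$\R^n$ are null.

\subsection*{Euclidean sets}
For subsets of Euclidean spaces the exponent $q=0$ is insufficient, even under Ahlfors
regularity, and every $q>1$ is sufficient. We do not know what happens in between when
$n\geq2$.

\begin{question}
Let $n\geq2$ and $q>0$. Does every Borel set $X\subseteq\R^d$ with $\hm^{h_q}(X)>0$ map onto the
$n$-cube?
\end{question}

\end{document}
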